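\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Majority dynamics with inertia on random graphs\\ of polylogarithmic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{majority dynamics}, all vertices of a graph repeatedly and simultaneously adopt the opinion held by most of their neighbors. A conjecture of Benjamini, Chan, O'Donnell, Tamuz and Tan predicts that uniformly random opinions on $G(n,p)$ evolve to near-consensus once $np\to\infty$. Goel and Sah recently proved it for $np\geq n^{\delta}$, where $\delta>0$ is any constant.

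We reach polylogarithmic degrees, at the price of an arbitrarily small change in how near-ties are resolved. Suppose that a vertex facing a margin of at most $\eps\sqrt{np}$ repeats its opinion from two days earlier. We prove that the initial majority then becomes unanimous with high probability whenever $(\log n)^C\leq np\leq n^{1/100}$. The constant $C$ does not depend on $\eps$, and the lower bound on $np$ is optimal up to its value.
\end{abstract}

\section{Introduction}

Let each vertex $v$ of a graph hold an \emph{opinion} $s_t(v)\in\{\pm1\}$ on Day $t$. Under \emph{majority dynamics}, $s_{t+1}(v)$ is the sign of $\sum_{u\sim v}s_t(u)$, and a tie leaves the opinion unchanged. By a theorem of Goles and Olivos~\cite{GO}, on a finite graph we eventually have $s_{t+1}=s_{t-1}$. The basic question is whether the vertices agree by then. For the Erd\H{o}s--R\'enyi random graph, Benjamini, Chan, O'Donnell, Tamuz and Tan predicted the following.

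\begin{conjecture}[{\cite[Conjecture 1.5]{BCOTT}}]\label{conj}
If $np\to\infty$ and $s_0$ is uniformly random, then with high probability majority dynamics on $G(n,p)$ satisfies $|\sum_v s_t(v)|=(1-o(1))n$ for all large $t$.
\end{conjecture}

Fountoulakis, Kang and Makai~\cite{FKM} proved this for $p\gg n^{-1/2}$. Chakraborti, Kim, Lee and Tran~\cite{CKLT} lowered the exponent to $-3/5$, and Jaffe~\cite{J} and Kim and Tran~\cite{KT} lowered it to $-2/3$. Goel and Sah~\cite{GS} then covered $np\geq n^\delta$ for every fixed $\delta>0$. Each of these proofs follows the process for a bounded number of days, as does the analysis of large regular trees by Kanoria and Montanari~\cite{KM}.

\medskip

Smaller degrees present a different difficulty. The lead is expected to grow by a factor of about $\sqrt{np}$ per day, so it must keep growing for about $\log n/\log(np)$ days. It grows only through vertices on the verge of changing their opinion, and these become scarce as the process approaches period two. One therefore has to show that the process does not freeze too quickly.

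We do this for a rule that differs from majority dynamics only at near-ties. In \emph{majority dynamics with inertia $w$},
\begin{equation}\label{eq:rule}
s_{t+1}(v)=\begin{cases}\sgn\sum_{u\sim v}s_t(u)&\text{if }\big|\sum_{u\sim v}s_t(u)\big|>w,\\ s_{t-1}(v)&\text{otherwise.}\end{cases}
\end{equation}
Thus a vertex continues its period-two pattern unless the margin against it exceeds $w$. We take $s_{-1}$ to be uniformly random and independent of $s_0$, so near-ties on Day 1 are decided by fair coins. From then on the process is deterministic, synchronous, monotone and symmetric in the two opinions. Typical margins have order $\sqrt{np}$, and $w$ may be any fixed multiple of this, however small.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every fixed $\eps>0$. Let $(\log n)^C\leq np\leq n^{1/100}$ and $w=\eps\sqrt{np}$. Then with high probability, majority dynamics with inertia $w$ on $G(n,p)$, started from uniformly random opinions, is in the unanimous state $\sgn\sum_v s_0(v)$ from Day $3\log n/\log(np)$ on.
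\end{theorem}

Isolated vertices rule out unanimity when $np\leq\frac12\log n$, so only the value of $C$ can be improved in the lower bound. The proof needs $\eps>0$, and it gives no new case of Conjecture~\ref{conj} for the unmodified rule.

\medskip

The key lemma concerns the Galton--Watson tree with Poisson($d$) offspring and unbiased initial opinions. A vertex \emph{flips} on Day $t$ if its opinions on Days $t$ and $t-2$ differ. Let $a_t$ be the probability that the root flips on Day $t$. Although $\sum_t a_t$ is bounded, $a_t$ stays polynomially large.

\begin{lemma}\label{lem:key}
There is an absolute constant $K$ such that the following holds for every $\eps>0$, every $0<c\leq1/(400K)$ and all large $d$. If $w=(\eps+o(1))\sqrt d$ and $N=\lceil d^c\rceil$, then $a_t\geq N^{-K}$ for $1\leq t\leq N-2$.
\end{lemma}

The reason is a feedback effect. When few vertices flip, the margin of a vertex performs a random walk with step variance proportional to $a_t$, and $a_{t+1}$ is the probability that this walk crosses a barrier. The walk is inspected only at discrete times, so some walks cross and return unnoticed. If the steps shrink quickly, these walks are left close to the barrier and revive the activity.

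Random walk models for local fields are familiar in the physics of spin glasses, see e.g.~\cite{YBMW}, and Majumdar, Bray and Ehrhardt~\cite{MBE} studied how discrete inspection increases survival probabilities. Our description of the tree by a cavity recursion and a Gaussian process follows~\cite{KM}. From~\cite{GS} we take the idea of sorting vertices by their histories, comparing with an independent model, and linearizing around an exactly symmetric evolution.

Section~\ref{sec:prelim} collects tools and proves the feedback effect for Gaussian walks. Section~\ref{sec:tree} studies the tree and ends with the proof of Lemma~\ref{lem:key}. Section~\ref{sec:graph} follows the lead in $G(n,p)$ and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$. Implicit constants may depend on $\eps$ and $c$, but the exponent in $N^{O(1)}$ is always absolute. We put $\Lambda=\log d$. Replacing $w$ by $\lfloor w\rfloor+1/2$ does not change~\eqref{eq:rule}, which then reads $s_{t+1}(v)=\sgn(\sum_{u\sim v}s_t(u)+ws_{t-1}(v))$. Let $\lambda=w/\sqrt d$.

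We freely use the inequalities of Harris, Berry--Esseen and Sudakov--Fernique, and Bernstein's inequality for independent sums and for sums over Poisson processes. We also need the following standard facts. The first is Yurinskii's coupling~\cite[Chapter 10]{P}, the second follows from the Gaussian density, and the third from Fourier inversion.

\begin{lemma}\label{lem:tools}
\begin{enumerate}[(i)]
\item Let $S$ be a sum of independent centered vectors $\xi_i\in\mathbb R^k$, let $\delta>0$, and let $b=k\delta^{-3}\sum_i\EE|\xi_i|^3$. Then $S$ can be coupled with a centered Gaussian $g$ of the same covariance so that $\PP[|S-g|>3\delta]\lesssim b(1+|\log b|)$.
\item Translating a set by a vector of length at most $\delta/\sqrt\Lambda$, where $\delta\leq1$, multiplies its standard Gaussian measure by $e^{O(\delta)}$, up to an additive error $d^{-10}$.
\item A sum of independent Bernoulli variables with variance $V$ has point probabilities $O(V^{-1/2})$, and consecutive ones differ by $O(V^{-1})$.
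\end{enumerate}
\end{lemma}

The next lemma expresses the feedback effect. There are two walks because even and odd days drive each other.

\begin{lemma}\label{lem:walk}
There is an absolute constant $K_0$ such that the following holds for large $N$. Let $m\leq N$, and let $v_1,\dots,v_m$ satisfy $v_{k+1}\geq v_k/N$ and $v_m=\min_kv_k\geq e^{-\sqrt N}$. Consider two walks, one making the odd-numbered and one the even-numbered steps. Each starts at a positive random point, and step $k$ is an independent centered Gaussian of variance $v_k$. Let $q_k$ be the probability that the walk making step $k$ first becomes negative at that step. If $v_{k+1}=(1\pm N^{-10})4q_k$ for all $k<m$, then $v_m\geq N^{-K_0}v_1$.
\end{lemma}

\begin{proof}
Suppose that $v_m<N^{-K_0}v_1$ with $K_0$ large. Sums over steps are restricted to one parity, and $R_k=v_k+v_{k+2}+\cdots$.

View each walk as a Brownian motion inspected at the ends of consecutive intervals $J_k$ of length $v_k$. For $u\in J_k$, let $\ell(u)\,du$ be the probability that it passed all earlier inspections and has its first zero in $J_k$ at time $u$. By reflection, $2q_k=\int_{J_k}\ell$. Let $f_u(x)=xe^{-x^2/2u}/\sqrt{2\pi u^3}$ be the hitting time density from $x$, and let $\ell_0(u)$ be its average over the starting point. Splitting according to the last earlier interval containing a zero gives, for $u\in J_k$,
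\[
\ell(u)=\ell_0(u)+\sum_{j<k}\phi_j(u-\max J_j),\qquad
\phi_j(u)=\int_0^{v_j}\ell(\max J_j-a)\frac{\sqrt a}{2\pi\sqrt u\,(u+a)}\,da.
\]
The fraction here is $\EE[f_u(\xi);\xi>0]$ for a centered Gaussian $\xi$ of variance $a$. Note that $\phi_j$ decreases, $u^{3/2}\phi_j(u)$ increases, and $\int_0^\infty\phi_j=q_j$.

Let $k_0$ and $k_1$ be the first indices from which on all $v_k$ are below $N^{-32}v_1$ and $N^{-40}v_1$, respectively. The steps from $k_0$ on occupy at most an $N^{-30}$ fraction of the total duration $U$ of either walk. On this stretch $\ell_0(u)=(1\pm N^{-20})\ell_0(U)\pm e^{-N/3}/U$. Each $q_k$ is a positive linear functional of $\ell_0$, bounded by $\int\ell_0$. So we may assume that $\ell_0$ is constant on this stretch, at the cost of doubling the error $N^{-10}$.

Put $y_j=\phi_j(R_{j+2})$ and $L_k=\ell_0(U)+\sum_{j<k}y_j$. For $k\geq k_0$, the function $\ell$ decreases on $J_k$ and is at least $L_k$ there. Hence
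\begin{equation}\label{eq:basic}
v_{k+1}\geq L_kv_k,\qquad \phi_k(u)\asymp\frac{q_k\sqrt{v_k}}{\sqrt u\,(u+v_k)},\qquad \frac{y_k}{L_k}\gtrsim\frac{v_k^{3/2}}{R_k\sqrt{R_{k+2}}}.
\end{equation}
The sequence $z_k=\log(16L_kL_{k+1})$ is nondecreasing. Since $v_m\leq v_{m-2}$, we have $L_{m-2}L_{m-1}\leq1$. Also $y_{k_0},y_{k_0+1}\geq N^{-O(1)}$. Thus $|\log L_k|\lesssim\log N$ for $k_1\leq k<m$. All indices used below have $R_k\geq N^{-O(1)}v_1$, so they are smaller than $m-10$.

For $i\leq k$ of the same parity, let
\[
T_{i,k}=\int_{R_{i+2}-R_{k+2}}^\infty\phi_i,\qquad E_k=\sum_{i\leq k}\int_{R_{i+2}-R_{k+2}}^{R_{i+2}}(\phi_i-y_i).
\]
When we integrate $\ell$ over $J_{k+2}\cup\dots\cup J_{k'}$, each $\phi_i$ with $k<i\leq k'$ contributes $q_i-T_{i,k'}$. Therefore
\begin{equation}\label{eq:two}
\sum_{j>k}q_j\leq L_{k+2}R_{k+2}+E_k,\qquad
\sum_{k<j\leq k'}q_j\geq L_{k+2}(R_{k+2}-R_{k'+2})-\sum_{k<i\leq k'}T_{i,k'}.
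\end{equation}
The error terms are small on average. For $a\geq k_1$ and $F_k=E_k+\sum_{a\leq i\leq k}T_{i,k}$, we claim that
\begin{equation}\label{eq:avg}
\sum_{a\leq k\leq b}v_kF_k\lesssim R_a^2\sum_{i\leq b}y_i\min\{1,R_a/R_{i+2}\}.
\end{equation}
If $R_{i+2}\geq2R_a$, which includes all $i<k_0$, then $i$ contributes $O(y_iR_a^2/R_{i+2})$ to $E_k$, because $u^{3/2}\phi_i(u)$ increases. If $R_{i+2}<2R_a<v_i$, it contributes $O(y_iR_a)$ by~\eqref{eq:basic}. In the remaining case it contributes at most $2T_{i,k}\lesssim q_i\sqrt{v_i/(R_i-R_{k+2})}$ to $F_k$. Then $\sum_kv_kT_{i,k}\lesssim q_i\sqrt{v_iR_i}\lesssim y_iR_a^2$. This proves~\eqref{eq:avg}.

\medskip

We first find an even $k_*$ with $R_{k_*}\geq N^{-O(1)}v_1$ and $z_{k_*}\geq-O(1)$. Cut the even indices from $k_1$ on into blocks, each ending as soon as $R_k$ has dropped by a factor $64$. By~\eqref{eq:basic}, $R_k/R_{k+2}\lesssim(L_{k+2}/L_k)^2$, so $O(\log N)$ blocks lose only a factor $N^{O(1)}$. One of the first $O(\log N)$ blocks $[a,b]$ has $z_{b+2}-z_a$ below a small constant of our choice. By~\eqref{eq:basic}, all ratios $v_k/R_k$ in it are then small.

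Write $R=R_a$, $L=L_a$ and $L'=L_{a+1}$. By~\eqref{eq:two} and~\eqref{eq:avg}, some even $k\geq a$ with $R_k\geq R/2$ has $R_{k+3}\lesssim LR$. The odd $j\geq k+3$ with $R_{j-1}\geq R/8$ satisfy $\sum v_j\gtrsim LR$. By~\eqref{eq:two} and~\eqref{eq:avg} again, one of them has $R_{j+3}\lesssim L'LR$. As $R_{j+3}\geq R/10$, we get $LL'\gtrsim1$, and we take $k_*=a$.

From $k_*$ on we have $z_k=O(1)$, with $L_k\asymp L$ for even $k$ and $L_k\asymp1/L$ for odd $k$. By~\eqref{eq:basic}, $R_k\asymp R_{k+1}/L\asymp R_{k+2}$ for even $k$. For $j\geq0$, now let $R=2^{-j}R_{k_*}$, let $a$ be the first even index with $R_a\leq R$, and let $Z_j=z_a$. Put $Z_j=Z_0-1$ for $j<0$. With a large constant integer $C_1$, define
\[
\bar Z_j=\sum_{i\geq0}2^{-i-1}Z_{j+C_1-i},\qquad W_j=\bar Z_j-\bar Z_{j-1}.
\]
Then $|\bar Z_j-Z_j|\lesssim W_j$. Since there are at most $N$ steps, the last bound in~\eqref{eq:basic} gives $W_j\gtrsim N^{-1/2}$.

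We show that $|Z_j|\lesssim W_j$. We may assume that $W_j$ is small, so that the steps at this scale are small compared with $R$. Applying~\eqref{eq:avg} to both parities, with starting indices $a$ and $a+1$, gives
\[
\sum_{k\text{ even},\ R/16\leq R_k\leq R}v_k(F_k/L+F_{k+1})\lesssim W_jR^2.
\]
So there are $k,k'$ in this sum, with $R_k\geq R/2$ and $R_{k'}\leq R/4$, for which the bracket is $O(W_jR)$. Then $v_{k+2}\lesssim q_{k+1}=T_{k+1,k+1}\lesssim W_jR$, and likewise $v_{k'+2}\lesssim W_jR$. Using each inequality in~\eqref{eq:two} first for the even and then for the odd walk, we obtain
\[
R_{k+4}\leq e^{z_{k+2}}R_{k+2}+O(W_jR),\qquad R_{k+4}-R_{k'+4}\geq e^{z_{k+2}}(R_{k+2}-R_{k'+2})-O(W_jR).
\]
Thus $z_{k+2}=O(W_j)$, and so $Z_j=O(W_j)$.

We have proved that $|\bar Z_j|+N^{-1/2}\lesssim\bar Z_j-\bar Z_{j-1}$, and we conclude as in Widman's hole-filling argument~\cite{W}. The bounded sequence $\bar Z_j$ approaches zero geometrically while negative, grows geometrically while positive, and always advances by $\Omega(N^{-1/2})$. This can last for only $O(\log N)$ values of $j$, a contradiction if $K_0$ is large.
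\end{proof}

\section{The first $N$ days on the tree}\label{sec:tree}

In this section all days are at most $N$, and $\iota=d^{-1/20}$ is an error level that is much smaller than the probabilities we care about.

For an \emph{input} $u\in\{-1,0,1\}^{\{0,\dots,N\}}$, let $X_t(u)$ be the opinion of the root when $u_t$ is added to its neighbor sum on each Day $t$. Let $X=X(0)$, and let $\pi$ denote the law of $(X_0,\dots,X_N)$ and of its restrictions. The subtrees of the children give independent copies $X^i(\cdot)$. If the root follows $\sigma$, then child $i$ follows $X^i(\sigma)$. So without input the neighbor sum is $S_t=\sum_iX^i_t(X)$.

The opinion $X_t(u)$ is increasing and odd in the input and the initial opinions together. It depends on $u$ only through $u_{t-1},u_{t-3},\dots$. Given the shape of the tree, the even and the odd days at the root depend on disjoint sets of initial opinions. Call the tree \emph{sensitive} if $X(\one)\neq X(-\one)$. Otherwise the input is irrelevant.

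By Mecke's formula, an expected sum over the children equals $d$ times the corresponding expectation for the roots of two independent trees joined by an edge. In particular, $\EE[X_sS_t]=\EE[X_tS_s]$. As in~\cite{GO,BCOTT}, the potential $e_t=\EE[X_{t+1}S_t]$, for which $e_{-1}=0$, therefore satisfies
\begin{equation}\label{eq:energy}
e_t-e_{t-1}=\EE[(X_{t+1}-X_{t-1})S_t]\geq2wa_{t+1}.
\end{equation}

\begin{lemma}\label{lem:persist}
We have $\sum_{t\leq N}a_t\lesssim1$. For each parity, the probability that $X_t=+1$ on all days of that parity is at least a constant $\alpha_0>0$. The tree is sensitive with probability $O(N/\sqrt d)$, and $\PP[|S_t+wX_{t-1}|\leq x]\lesssim x/\sqrt d$ for $x\geq1$.
\end{lemma}

\begin{proof}
Suppose by induction that sensitivity up to Day $t$ has probability at most $N^2/\sqrt d$. Let $x,x'$ be the opinions on Days $t$ and $t-1$ of the two joined roots, and let $\hat x,\hat x'$ be these opinions without the joining edge. Then
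\[
e_{t-1}=d\,\EE[xx']=d\,\EE[x\hat x']+d\,\EE[\hat xx']+d\,\EE[(x-\hat x)(x'-\hat x')].
\]
The first term is $\EE[X_t\sum_iX^i_{t-1}(0)]\leq\sqrt d$, and the second is bounded in the same way. The third is $O(N^4)$, since both trees must be sensitive. So $\sum_{s\leq t}a_s\leq2/\lambda$ by~\eqref{eq:energy}.

With probability at least $1/2$, the expected number of flips given the shape of the tree is at most $4/\lambda$. The days of either parity can then be cut into $O(1)$ intervals, within each of which a flip has conditional probability at most $1/4$. The root is $+1$ throughout such an interval with conditional probability at least $1/4$. Harris's inequality gives the bound $\alpha_0$ up to Day $t$, with $\alpha_0$ depending only on $\eps$.

Consider the children that are $+1$ on Days $t,t-2,\dots$ under every input. Their number is Poisson with mean at least $\alpha_0d/2$. By monotonicity, each additional one increases $S_t+wX_{t-1}$ by at least $1$. This gives the last assertion. If $X(\one)$ and $X(-\one)$ first differ on Day $s+1$, then $|S_s+wX_{s-1}|\leq1$. So sensitivity up to Day $t+1$ has probability $O(N/\sqrt d)$, which closes the induction.
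\end{proof}

We now pass to a Gaussian model. For each parity separately, let $\sigma$ range over the $\pm1$-strings indexed by the days of that parity. Take independent standard Gaussians $\xi_\sigma$ and put $g_t=\sum_\sigma\sqrt{\pi(\sigma)}\,\sigma_t\xi_\sigma$. Then $\EE[g_sg_t]=\EE[X_sX_t]$ for all $s,t$. Let $r_t(u)=\sqrt d\,\EE[X_t(u)]$. Starting from independent uniform signs $Y_{-1},Y_0$, define
\[
h_t=g_t+r_t(Y),\qquad Y_{t+1}=\sgn(h_t+\lambda Y_{t-1}).
\]
The even and odd days of $Y$ are independent.

The sum $\sum_i(X^i_t(\sigma)-X^i_t(0))$ involves only sensitive children. By Bernstein's inequality, it equals $\sqrt d\,r_t(\sigma)\pm N^2d^{1/4}$ for all $\sigma$ and $t$, except with probability $d^{-10}$. Apply Lemma~\ref{lem:tools}(i) with $\delta=d^{-1/10}$ to $d^{-1/2}\sum_iX^i(0)$, split into $\lceil d\rceil$ independent pieces. Together with the last part of Lemma~\ref{lem:persist}, this gives a coupling in which
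\begin{equation}\label{eq:couple}
X=Y\quad\text{and}\quad \max_t|S_t/\sqrt d-h_t|\lesssim d^{-1/10}\qquad\text{with probability }1-O(\iota).
\end{equation}

For $s\leq t$ of the same parity, let $A(s,t)=a_{s+2}+\dots+a_t$ and $D(s,t)=\PP[X_s\neq X_t]$. Let $U(s,t)$ and $B(s,t)$ be the probabilities of at least one and of at least two flips on Days $s+2,\dots,t$. Thus $D\leq U\leq A$, and $g_t-g_s$ has variance $4D(s,t)$. Ranges of days such as $s+2,\dots,t$ always go in steps of two.

\begin{lemma}\label{lem:drift}
Let $0\leq s\leq t<N$ have the same parity, and write $A=A(s,t)$ and $D=D(s,t)$.
\begin{enumerate}[(i)]
\item $|r_t(u)|\lesssim1$ for every input $u$, and $|r_t(\one)-r_s(\one)|\lesssim\min\{\sqrt D,\sqrt\Lambda D\}+\iota$.
\item For $\eta\geq\iota$, we have $\PP\big[\sum_{k=s+2}^t|r_k(Y)-r_{k-2}(Y)|>\eta\big]\lesssim\Lambda A^2/\eta^2+\iota$.
\item The probability that two of $h_s,\dots,h_t$ differ by at least $\lambda$ is $O(\Lambda^4A^2+\iota)$. The same bound holds for $B(s-1,t+1)$.
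\item $A\lesssim\sqrt\Lambda D+\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|f|\leq1$, let $Z_f=d^{-1/2}(\sum_if(X^i(0))-d\,\EE f(X))$, which has variance $\EE f(X)^2$. When two trees are joined, the first root reacts to the second as if the second were unaffected, unless both are sensitive. So Mecke's formula gives
\begin{equation}\label{eq:mecke}
\EE[f(X)r_t(X)]=\EE[X_tZ_f]+O(N^2/\sqrt d).
\end{equation}
If $\EE f^2\geq\iota$, then $|Z_f|\lesssim\sqrt{\Lambda\EE f^2}$ except with probability $d^{-10}$.

For (i), let $f$ indicate that all days of the parity opposite to $t$ are $+1$. Use this tail bound, Cauchy--Schwarz, and $|r_t(u)|\leq r_t(\one)$. This also bounds $r_N$.

For (ii), suppose that the event, with $X$ in place of $Y$, has probability $\alpha\geq\iota$. For each $k$, take $f$ to be its indicator times $\sgn(r_k-r_{k-2})$. Summing~\eqref{eq:mecke} over the differences gives $\eta\alpha\lesssim A\sqrt{\Lambda\alpha}$.

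For (iii), we may assume $A\leq\Lambda^{-2}$. Then $g$ varies by $o(1)$ except with probability $d^{-10}$, and (ii) applies. Two consecutive flips require $h$ to move by $2\lambda$.

For (iv), write $e_t-e_s=\EE[(X_t-X_s)S_{t+1}]+\EE[(X_{t+1}-X_{s+1})S_s]$. The first term is $O(\sqrt{d\Lambda}\,D+\iota)$, since $|S_{t+1}|\lesssim\sqrt{d\Lambda}$ except with probability $O(d^{-10})$. The second is at most $2wA(s+1,t+1)$, since $X_{s+1}S_s\geq-w$. On the other hand, $e_t-e_s\geq2w(A+A(s+1,t+1))$ by~\eqref{eq:energy}.
\end{proof}

The next lemma shows that the activity cannot collapse in a single day. It uses only the vertices that have never flipped. Put $a_0=1$.

\begin{lemma}\label{lem:first}
Let $0\leq t\leq N-2$, $a_t\geq d^{-1/100}$ and $0<\eta\leq\sqrt{a_t}/\Lambda^3$. Then
\[
\PP[Y_{t-1}=Y_{t-3}=\dots=+1\text{ and }-\eta<h_t+\lambda<0]\geq\eta\sqrt{a_t}\,d^{-o(1)}.
\]
\end{lemma}

\begin{proof}
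Let $s$ range over the days before $t$ of the same parity, and let $J=\lceil100\log\Lambda\rceil$. Call $s$ \emph{good} if $A(s,t)\leq\Lambda^{-200}$ and there are days $s=s_0>s_1>\dots>s_J$ with $A(s_j,t)\geq\Lambda^{10}A(s_{j-1},t)$ and $A(s_J,t)\leq A(s,t)^{0.9}$.

\begin{claim}\label{claim:good}
If $s$ is good, then $B(s,t)\leq\Lambda^{-70}U(s,t)$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $A=A(s,t)$ and let $x$ be a large constant times $\sqrt{\Lambda A}$. By Lemma~\ref{lem:drift}, the following hold outside an event of probability $O(A^{0.8})$:
\begin{itemize}
\item $|g_k-g_t|\leq x$ for $k=s,\dots,t$;
\item $r_k(Y)$ varies by at most $x$ over $k=s_J,\dots,t$;
\item $Y$ flips at most once on Days $s_J+3,\dots,t+1$.
\end{itemize}
Suppose also that $Y$ flips on one of the Days $s+3,\dots,t+1$, say from $+1$ to $-1$. Then $h_k>-\lambda$ for $k=s_J,\dots,s$, while $h_k<-\lambda$ for some later $k\leq t$. Hence $|h_s+\lambda|\leq3x$, and $g_{s_j}-g_t\geq-2x$ for $1\leq j\leq J$.

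By Lemma~\ref{lem:drift}(iv), these $J$ Gaussians have standard deviations much larger than $x$ and pairwise correlations at most $\Lambda^{-4}$. After normalization, their joint density is at most twice that of independent centered Gaussians of variance $1+o(1)$. So the $J$ inequalities hold with probability $O(0.6^J)$. The two constant strings contribute to every $g_k$ a common Gaussian of variance at least $\alpha_0$, independent of all differences $g_k-g_t$. As $h_s$ increases at least at unit speed with this Gaussian, $|h_s+\lambda|\leq3x$ has conditional probability $O(x)$. Thus
\[
U(s+1,t+1)\lesssim0.6^Jx+A^{0.8}\lesssim\Lambda^{-40}\sqrt A.
\]
Parts (iii) and (iv) of Lemma~\ref{lem:drift} now give $B(s,t)\lesssim\Lambda^{-74}A\lesssim\Lambda^{-73}U(s,t)$.
\end{proof}

The values $A(s,t)$ of the days that are not good lie in $O(\log^3\Lambda)$ dyadic intervals. To see this, cover $[d^{-1/100},\Lambda^{-200}]$ by $O(\log\Lambda)$ intervals $[x,x^{0.9}]$. In each, greedily pick up to $J$ values from the top, separated by factors of at least $\Lambda^{10}$. Every value not within a factor $\Lambda^{10}$ of a pick belongs to a good day. Call $s$ \emph{marked} if $A(s,t)$ lies in one of these dyadic intervals.

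Let $h_s^+=g_s+r_s(\one)$ and let $\mathcal E_s$ be the event $h_s^+-h_t^+\geq\sqrt{a_t}/\Lambda^3$. All these events are increasing in the variables $-\sigma_t\xi_\sigma$, so Harris's inequality applies to them.

\medskip

Split the marked days with $A(s,t)\in[x,2x]$ into $O(\sqrt\Lambda)$ groups of consecutive days, within each of which $A$ varies by at most $\kappa x/\sqrt\Lambda$. Here $\kappa$ is a small constant. Fix $s'$ in a group and let $D=D(s',t)\gtrsim x/\sqrt\Lambda$. Within the group, $|r_s(\one)-r_t(\one)|\lesssim\sqrt D$. Sudakov--Fernique comparison with Brownian motion gives $\EE\max_s|g_s-g_{s'}|\lesssim\sqrt{\kappa D}$. With probability bounded below, $g_{s'}-g_t$ exceeds any given constant times $\sqrt D$. So for small $\kappa$, all $\mathcal E_s$ in the group hold with probability $\Omega(1)$. Therefore $\mathcal E_s$ holds for all marked $s$ with probability at least $\exp(-O(\sqrt\Lambda\log^3\Lambda))$.

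The unmarked days form $O(\log^3\Lambda)$ runs. Let $s_1>\dots>s_m$ be one of them, and let $u_k=U(s_k,t)$. Let $W_k=-2\sum\sqrt{\pi(\sigma)}\,\sigma_t\xi_\sigma$, summed over the strings that flip on one of the Days $s_k+2,\dots,t$. This is a Gaussian walk with variances $4u_k$, and $g_{s_k}-g_t-W_k$ has variance at most $4B(s_k,t)$. Put $f_k=\sqrt{u_k}/\Lambda^2$. By Claim~\ref{claim:good} and Lemma~\ref{lem:drift}(i), outside an event of probability $d^{-10}$, the inequality $W_k\geq f_k$ implies $\mathcal E_{s_k}$ for all $k$.

Let $\mathcal F_k$ be the event that $W_i\geq f_i$ for all $i\leq k$, and let $b_k=\EE[W_k-f_k;\mathcal F_k]$. Let $\mathcal F'=\mathcal F_{k-1}\cap\{W_k\geq f_{k-1}\}$ and $b'=\EE[W_k-f_{k-1};\mathcal F']$. Then $b'\geq b_{k-1}$ by the martingale property, and $b'\gtrsim\sqrt{u_k}\,\PP[\mathcal F']$ by Harris's inequality. So
\[
b_k\geq b'-(f_k-f_{k-1})\PP[\mathcal F']\geq b_{k-1}\big(1-O((f_k-f_{k-1})/\sqrt{u_k})\big).
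\]
The error terms sum to $O(1/\Lambda)$, so $b_m\gtrsim b_1\gtrsim\sqrt{u_1}$. The Gaussian tail of $W_m$ then gives $\PP[\mathcal F_m]\gtrsim\sqrt{u_1/(\Lambda u_m)}$. Multiplying over the runs, $\mathcal E_s$ holds for all unmarked $s$ with probability at least $\sqrt{a_t}\,d^{-o(1)}$.

\medskip

Write $g_t=Z+Z'+Z''$. Here $Z$ comes from the constant strings, $Z'$ from the strings that flip after the earliest unmarked day and by Day $t$, and $Z''$ from the rest. The unmarked events involve only the variables in $Z'$. We have $\PP[|Z'|>1]\leq d^{-10}$ and $\PP[|Z''|>\Lambda^{0.3}]\leq2\exp(-\Lambda^{0.6}/2)$, and the latter is much smaller than the probability of the marked events. Apply Harris's inequality to the variables in $Z'$, conditionally on the others. With probability at least $\sqrt{a_t}\,d^{-o(1)}$, all $\mathcal E_s$ hold and $|Z'+Z''|\leq2\Lambda^{0.3}$.

This event is independent of $Z$. Given it, $-\eta<h_t^++\lambda<0$ has probability at least $\eta\exp(-O(\Lambda^{0.6}))$. In that case $h_s^+>-\lambda$ for all $s<t$. If moreover the relevant initial opinion is $+1$, then $Y_{s+1}=+1$ for all $s<t$ and $h_t=h_t^+$.
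\end{proof}

By~\eqref{eq:couple}, whenever $t\leq N-2$ and $a_t\geq d^{-1/100}$, it follows that
\begin{equation}\label{eq:first}
a_{t+1}\geq\PP[X_{t+1}=-1,\ X_{t-1}=X_{t-3}=\dots=+1]\geq a_t/N.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $K_1=10^4(K_0+10)$, $K=K_1+K_0+4$ and $R=N^{-K_1}$. Suppose that $t_1\leq N-2$ is the first day with $a_{t_1}<N^{-K}$. Then~\eqref{eq:first} holds for all $t<t_1$. Let $t'$ and $t_0$ be the last days before $t_1$ on which $a_t\geq R^{0.6}$ and $a_t\geq R$, respectively. We show that after Day $t_0$ the margins behave like the walks in Lemma~\ref{lem:walk}.

Let $t\in\{t_0,t_0+1,t_0+2\}$, $H=(Y_{t+1},Y_{t-1},\dots)$ and $M=Y_{t+1}h_t+\lambda>0$. The next flip of this parity occurs on Day $k+1$, where $k>t$ is the first day of the parity of $t$ with
\begin{equation}\label{eq:passage}
M+Y_{t+1}(h_k-h_t)<0.
\end{equation}

\begin{claim}\label{claim:soft}
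Let $\eta=R^{0.49}$. For every set $\mathcal S$, we have $\PP[H\in\mathcal S,\ M\leq\eta]\lesssim R^{0.18}\,\PP[H\in\mathcal S]+R^{1.19}$.
\end{claim}
\begin{proof}[Proof of the claim]
By symmetry, assume that $Y_{t+1}=+1$ on $\mathcal S$. Let $s\in\{t'+1,t'+2\}$ have the parity of $t$. If $M\leq\eta$ and $Y_{s+1},\dots,Y_{t+1}$ are not all $+1$, then two of $h_s,\dots,h_t$ differ by at least $\lambda$. This has probability $O(R^{1.19})$ by Lemma~\ref{lem:drift}(iii). Let $\mathcal E$ be the rest of the event in the claim.

Let $\mathcal A$ be the event that $X_s=-1$ and $X_{s-2}=X_{s-4}=\dots=+1$. It has probability at least $R^{0.6}/N^2$ by~\eqref{eq:first}. For $k$ of the parity of $t$, put $\varphi_k=1-\EE[X_k\mid\mathcal A]\geq0$. Then $\varphi_k=0$ for $k<s$. Also $\varphi_t\geq1$, since $B(s-2,t)\lesssim R^{1.19}$. We have $\varphi_k=\EE[X_kf]$, where $f$ is the difference of the normalized indicators of the constant string and of $\mathcal A$. So adding $\varphi$ to $g$ amounts to translating $\xi$ by a vector of length at most $\|f\|_2\lesssim NR^{-0.3}$.

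On $\mathcal E$, adding $2j\eta\varphi$ to $g$ preserves $H$ and increases $M$ by $2j\eta\varphi_t$. The translates of $\mathcal E$ for $0\leq j\leq R^{-0.18}$ are therefore disjoint subsets of $\{H\in\mathcal S\}$. The translations have length $O(NR^{0.01})$, so by Lemma~\ref{lem:tools}(ii) each translate has probability at least $\PP[\mathcal E]/2-d^{-10}$.
\end{proof}

Let $\mathcal F$ be the event that $Y$ flips on one of the Days $t+3,t+5,\dots$ up to $t_1$. Then $\PP[\mathcal F]\lesssim NR$. By Lemma~\ref{lem:drift}(ii) and Gaussian tails, $\PP[\mathcal F,\ M>\eta]\lesssim R^{1.01}$. We draw two conclusions.

First, apply the claim to the set on which $\PP[\mathcal F\mid H]$ exceeds a large constant times $R^{0.18}$. The part of $\mathcal F$ on this set has probability $O(R^{1.01})$, and so
\begin{equation}\label{eq:fresh}
\EE\big[\PP[\mathcal F\mid H]^2\big]\lesssim R^{1.01}.
\end{equation}

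Second, let $\mathcal S$ consist of the values of $H$ whose continuation $\sigma$ without further flips satisfies $\sum_{t<k<t_1}|r_k(\sigma)-r_{k-2}(\sigma)|>R^{0.505}$, the sum being over $k$ of the parity of $t$. Lemma~\ref{lem:drift}(ii) gives $\PP[H\in\mathcal S]\leq\PP[\mathcal F]+O(\Lambda N^2R^{0.99})\leq R^{0.98}$. Hence
\begin{equation}\label{eq:nodrift}
\PP\big[H\in\mathcal S,\text{ and }M\leq\eta\text{ or }\mathcal F\text{ occurs}\big]\lesssim R^{1.01}.
\end{equation}

Now let $t\in\{t_0+1,t_0+2\}$. Condition on the initial opinions and on $g_t,g_{t-2},\dots$, which determine $H$ and $M$. Consider the increments $g_k-g_{k-2}$ for $k=t+2,t+4,\dots$ up to $t_1$. The conditional mean of such an increment has variance equal to the squared norm of the projection of $X_k-X_{k-2}$ onto the span of $X_t,X_{t-2},\dots$. This is $O(R^{1.01})$, by~\eqref{eq:fresh} for $t-1$ and~\eqref{eq:couple}. Distinct increments have covariance $O(\Lambda^4N^2R^2)$ by Lemma~\ref{lem:drift}(iii). So the conditional covariance matrix is $\mathrm{diag}(4a_k)+O(R^{1.01})$ entrywise.

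For positive semidefinite matrices, $\|\Sigma^{1/2}-\Sigma'^{1/2}\|\leq\|\Sigma-\Sigma'\|^{1/2}$ in operator norm. We can thus couple the increments with independent centered Gaussians of variances $4a_k$, independent of the conditioning. Except with probability $d^{-10}$, all partial sums agree to within $R^{0.504}$. For $H\notin\mathcal S$, the left side of~\eqref{eq:passage} is therefore, up to the first flip, within $2R^{0.504}$ of a Gaussian walk started at $M$.

Let $q_k$ be the probability that this walk first becomes negative at step $k$. The perturbed first passage event lies between two translates of the exact one. In standardized coordinates the translations have length $O(R^{0.504}N^{(K+1)/2})\leq R^{0.003}$. Second flips have probability $O(\Lambda^4N^2R^2)$. By~\eqref{eq:nodrift}, the event $H\in\mathcal S$ contributes $O(R^{1.01})$ to either passage probability. Lemma~\ref{lem:tools}(ii) now gives
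\[
a_{k+1}=(1\pm R^{0.002})q_k\qquad\text{for all }t_0+3\leq k<t_1.
\]
By Lemma~\ref{lem:walk} with $v_k=4a_k$, we get $a_{t_1}\geq N^{-K_0}a_{t_0+3}\geq N^{-K_0-3}R>N^{-K}$, a contradiction.
\end{proof}

\section{Day by day in the random graph}\label{sec:graph}

Let $\gamma=d^{1/100}$. The letter $\vartheta$ denotes a factor $N^{O(1)}$ that may change from line to line. We fix the absolute constant $c$ so small that every such factor below is $o(\gamma)$. We assume $\log n\leq N$, $d\leq2n^{1/100}$ and $t\leq T:=\lceil2\log n/\log d\rceil$. Events of probability $e^{-N^2}$ are then too small to affect any estimate, and we ignore them.

A \emph{$t$-string} is a $\pm1$-string indexed by Days $0,\dots,t-1$. An \emph{array} $q$ consists of numbers $q_t(\sigma,\tau)\in[0,1]$ for all pairs of $t$-strings. It defines a random \emph{star} as follows. The center has uniform opinions $\sigma_{-1},\sigma_0$ and Poisson($d$) half-edges. On Day $t$, each half-edge $i$ independently gets the label $+1$ with probability $q_t(\sigma,\tau^i)$, and $-1$ otherwise. Here $\sigma$ and $\tau^i$ list the center's opinions and the half-edge's labels on Days $0,\dots,t-1$. The center then computes $\sigma_{t+1}$ from the sum $S_t$ of the new labels by~\eqref{eq:rule}. For a $(t+2)$-string $\sigma$ and a $(t+1)$-string $\tau$, let $d\,\nu_t^q(\sigma,\tau)$ be the expected number of half-edges with center $\sigma$ and labels $\tau$.

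Let $Q(\tau\|\sigma)$ be the probability that $X(\sigma)$ begins with $\tau$. The root of the tree, labeled by the opinions of its children, is the star with array $q^0_t(\sigma,\tau)=Q(\tau{+}\|\sigma)/Q(\tau\|\sigma)$. We read $0/0$ as $1/2$. For $t$-strings, put $\mu_t(\sigma,\tau)=Q(\sigma\|\tau)Q(\tau\|\sigma)$. By Mecke's formula,
\[
\nu_t^{q^0}(\sigma{+},\tau)=\mu_{t+1}(\sigma,\tau)\,q^0_{t+1}(\tau,\sigma).
\]
By Lemma~\ref{lem:persist}, $\|Q(\cdot\|\sigma)-\pi\|_1\lesssim N/\sqrt d$ for every $\sigma$, and $\|\mu_t-\pi\otimes\pi\|_1\lesssim N/\sqrt d$.

Let $H$ denote everything in the star before the labels of Day $t$ are drawn. For the array $q^0$, let $\rho(H)=\PP[-2<S_t+w\sigma_{t-1}<0\mid H]$.

\begin{lemma}\label{lem:star}
The star with array $q^0$ has the following properties.
\begin{enumerate}[(i)]
\item For any fixed function $|f|\leq1$ of the center's opinions and the labels, with probability at least $1-e^{-N^2}$ we have $\sum_if(\sigma,\tau^i)=d\sum_\tau\pi(\tau)f(\sigma,\tau)+O(\vartheta\sqrt d)$.
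\item With the same probability, $\mathrm{Var}(S_t\mid H)\geq d/\vartheta$, and hence $\rho(H)\leq\vartheta/\sqrt d$.
\item $\PP[-y<S_t+w\sigma_{t-1}<0]\geq y/(\vartheta\sqrt d)$ for $2\leq y\leq d^{0.4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\sigma$, the strings $X^i(\sigma)$ form a Poisson process of intensity $dQ(\cdot\|\sigma)$. Bernstein's inequality and a union bound over $\sigma$ give (i).

For (ii), by the same argument it suffices to show that $\sum_\tau\min\{Q(\tau{+}\|\sigma),Q(\tau{-}\|\sigma)\}\geq1/\vartheta$. This is clear for $t\leq1$. Otherwise, replace $Q(\cdot\|\sigma)$ by the law of $Y$, at a cost $O(\iota)$. Keep only the $\tau$ that are $+1$ on all days of the parity of $t$. The two parities of $Y$ are independent, so the sum is at least $\min\{\alpha_0,N^{-K-1}\}-O(\iota)$ by~\eqref{eq:first} and Lemma~\ref{lem:key}.

By (ii) and Lemma~\ref{lem:tools}(iii), the probability in (iii) is $\Theta(y\,\EE\rho)+O(\vartheta y^2/d)$ for all $y\geq2$. Take $y=\eta\sqrt d$, where $\eta$ is a fixed, sufficiently negative power of $N$. By Lemmas~\ref{lem:key} and~\ref{lem:first} and~\eqref{eq:couple}, the probability is then at least $\eta N^{-K}$. So $\EE\rho\geq1/(\vartheta\sqrt d)$, and (iii) follows.
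\end{proof}

We say that $q_t$ has \emph{bias} $m>0$ if there is a decomposition
\begin{equation}\label{eq:bias}
\mu_t(\sigma,\tau)\,(q_t-q_t^0)(\sigma,\tau)=\mu_t(\sigma,\tau)\beta(\tau)+\pi(\sigma)\chi(\tau)+e(\sigma,\tau)
\end{equation}
with $\sum_\tau\pi(\tau)\beta(\tau)=m$, $|\beta|\leq\gamma^3m$, $\|\chi\|_1\leq d^{-0.3}m$ and $\|e\|_1\leq d^{-0.4}m$. Keeping the two error terms apart will prevent errors from compounding. A nonnegative measure $\nu$ on the domain of $\nu_t^q$ \emph{induces}
\[
q_{t+1}(\tau,\sigma)=\frac{\nu(\sigma{+},\tau)}{\nu(\sigma{+},\tau)+\nu(\sigma{-},\tau)}.
\]

\begin{lemma}\label{lem:step}
Let $q_0,\dots,q_t$ have biases $m_0,\dots,m_t$, where $m_0\geq1/n$ and $m_{s+1}\geq d^{0.48}m_s$. Let $\|\nu-\nu_t^q\|_1\leq\gamma m_t$.
\begin{enumerate}[(i)]
\item If $m_t\leq d^{-0.95}$, then the function induced by $\nu$ has a bias $m_{t+1}\in[d^{0.48}m_t,d^{0.51}m_t]$ that does not depend on $\nu$.
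\item If $d^{-0.95}<m_t\leq d^{-0.44}$, then $\nu(\sigma_{t+1}=+1)\geq1/2+d^{-0.47}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We replace $q$ by $q^0$ one day at a time, starting with Day 0 and coupling the labels optimally. Let $\Delta_s=\sum_i|q_s-q_s^0|(\sigma,\tau^i)$. Under $q^0$, its mean is $d\delta_s$ with $\delta_s\lesssim\gamma^3m_s$. Changing Day $s$ alters $d\delta_s$ labels of that day in expectation. So the Days $s\leq t-2$ change $\nu_t^q$ by $O(d\sum_{s\leq t-2}\delta_s)=O(\gamma^7m_t)$ in $\ell^1$.

For $s\in\{t-1,t\}$, switch the half-edges one by one. If $\Delta_s$ is at most a tenth of the variance in Lemma~\ref{lem:star}(ii), all intermediate sums have variance at least $d/\vartheta$. By Lemma~\ref{lem:tools}(iii), $\sigma_{s+1}$ then changes with conditional probability at most $\vartheta\Delta_s/\sqrt d$. For larger $\Delta_s$ this bound is trivial.

If $k$ labels of Day $t-1$ are altered, the other half-edges can keep their labels on Day $t$. So $\sigma_{t+1}$ changes with probability at most $\vartheta(k/\sqrt d+\Delta_t/d)$. Thus changing Day $t-1$ costs at most $\vartheta(\sqrt d\,\delta_{t-1}+\delta_t)\lesssim\gamma^7m_t$.

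For Day $t$, let $\Gamma(H)$ be the amount by which $\PP[\sigma_{t+1}=+1\mid H]$ under $q_t$ exceeds its value under $q_t^0$. For a $(t+1)$-string $\sigma$, let $\zeta(\sigma)=\EE[\Gamma;\text{center follows }\sigma]$. Test against $d^{-1}\sum_if(\sigma,\tau^i)$ with $|f|\leq1$. The altered labels contribute $O(\delta_t)$ directly. If $\sigma_{t+1}$ changes, Lemma~\ref{lem:star}(i) evaluates the effect to within $\vartheta/\sqrt d$. Altogether, up to an error $O(\gamma^7m_t)$ in $\ell^1$,
\begin{equation}\label{eq:rankone}
\nu(\sigma{\pm},\tau)=\nu_t^{q^0}(\sigma{\pm},\tau)\pm\zeta(\sigma)\pi(\tau).
\end{equation}
In particular, $\mu_{t+1}(\tau,\sigma)(q_{t+1}-q^0_{t+1})(\tau,\sigma)=\pi(\tau)\zeta(\sigma)$ up to the same error.

It remains to estimate $\zeta$. Let $\Delta'=\sum_i|(q_t-q_t^0)(\sigma,\tau^i)-\beta(\tau^i)|$. Then $\EE\Delta'\leq2d^{0.7}m_t$ and $\Delta_t\leq2d\gamma^3m_t+\Delta'$. By Lemma~\ref{lem:star}(i), $\sum_i\beta(\tau^i)=dm_t+O(\vartheta\gamma^3\sqrt d\,m_t)$.

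(i) During the switching, each half-edge is pivotal with probability $\rho(H)+O(\vartheta(1+\Delta_t)/d)$, by Lemma~\ref{lem:tools}(iii). Also $|\Gamma|\leq\vartheta\Delta_t/\sqrt d$. Hence $\Gamma$ differs from $\rho(H)\sum_i(q_t-q_t^0)(\sigma,\tau^i)$ by at most $\vartheta(\Delta_t/d+\min\{\Delta_t^2/d,\Delta_t/\sqrt d\})$. As $dm_t\leq d^{0.05}$, this gives
\[
\Gamma=dm_t\,\rho(H)+O\big(d^{0.2}m_t+\vartheta\Delta'/\sqrt d\big).
\]
Write the $(t+1)$-string $\sigma$ as $(\sigma',\sigma_t)$. By~\eqref{eq:bias},
\[
d^{-1}\EE[\Delta';\text{center follows }\sigma]\leq\sum_\tau\big(\pi(\sigma')|\chi(\tau)|+|e(\sigma',\tau)|\big)\frac{Q(\sigma\|\tau)}{Q(\sigma'\|\tau)}.
\]
The right side equals $\|\chi\|_1\pi(\sigma)$ up to an error $O(\|e\|_1+\|\chi\|_1N/\sqrt d)$ in $\ell^1$. Therefore $\zeta=\pi\beta'+\chi'$, where
\[
\beta'(\sigma)=dm_t\,\EE[\rho\mid\sigma]+O(d^{0.21}m_t),\qquad|\beta'|\leq\vartheta\sqrt d\,m_t,\qquad\|\chi'\|_1\leq d^{0.11}m_t.
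\]
Here we set $\rho=0$ on the exceptional event of Lemma~\ref{lem:star}(ii). By Lemma~\ref{lem:star}(iii), $m_{t+1}:=\sum\pi\beta'$ is within a factor $\vartheta$ of $\sqrt d\,m_t$. Finally, replacing $\pi(\tau)\pi(\sigma)\beta'(\sigma)$ by $\mu_{t+1}(\tau,\sigma)\beta'(\sigma)$ costs $\vartheta m_t$. The new term $e$ thus has norm $O(\gamma^7m_t)\leq d^{-0.4}m_{t+1}$, and all conditions in~\eqref{eq:bias} hold.

(ii) Let $y=\min\{dm_t,d^{0.4}\}$. Passing from $q_t^0$ to $q_t$ raises the conditional mean of $S_t$ by at least $y-2\Delta'$ and changes its variance by $O(\Delta_t)$. By Berry--Esseen and Lemma~\ref{lem:star}(iii),
\[
\EE\Gamma\geq\frac{y}{\vartheta\sqrt d}-\vartheta\,\EE\Big[\frac{1+\Delta'}{\sqrt d}+\frac{\Delta_t}{d}\Big]\geq\frac{y}{\gamma\sqrt d}-d^{-0.49}-d^{0.21}m_t.
\]
The first term is at least $d^{-0.46}$. It dominates the other two, as well as the error in~\eqref{eq:rankone}. Since $\nu_t^{q^0}(\sigma_{t+1}=+1)=1/2$ by symmetry, we are done.
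\end{proof}

Now consider a multigraph with $dn/2$ edges and fixed initial opinions. Let $\hat\nu_t(\sigma,\tau)$ be the fraction of half-edges whose own vertex follows $\sigma$ and whose other endpoint follows $\tau$. Let $\hat q_{t+1}$ be induced by $\hat\nu_t$, and let $\hat q_0$ be the fraction of half-edges at vertices with $s_0=+1$. Assume that the empirical law of $(s_{-1},s_0)$ is within $\log n/\sqrt n$ of uniform in $\ell^1$, and put $\theta=n^{-1}\sum_vs_0(v)$. Let $G^*$ have $dn/2$ edges, all of whose endpoints are independent and uniform.

\begin{lemma}\label{lem:conc}
Let $\log^2n\leq x\leq d^3$. With probability at least $1-e^{-x}$, the multigraph $G^*$ satisfies
\[
\hat q_0=\frac{1+\theta}2+O\Big(\sqrt{\frac{x}{dn}}\Big)\qquad\text{and}\qquad\|\hat\nu_t-\nu_t^{\hat q}\|_1\lesssim8^t\sqrt{x/n}\quad\text{for all }t\leq T.
\]
\end{lemma}

\begin{proof}
The first estimate is a binomial tail bound. Fix $t$, and let $\approx$ denote equality up to a factor $n^{O(4^t)}$. Label each half-edge by the opinions of its other endpoint. An \emph{outcome} consists of the degrees and all labels up to Day $t$. The degrees are independent Poisson($d$) variables conditioned on their sum, an event of probability $\approx1$. Given the degrees, the half-edges are paired uniformly.

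An outcome determines all opinions up to Day $t+1$. A pairing produces it exactly when, for all $(t+1)$-strings $\sigma,\tau$, it matches the half-edges with opinions $\sigma$ and labels $\tau$ to those with opinions $\tau$ and labels $\sigma$. By Stirling's formula, a feasible outcome comes from $\approx\prod(k/e)^{k/2}$ pairings, where $k$ runs over the sizes of these classes.

For a uniformly random half-edge in a feasible outcome, let $O_s$ be its own opinion and $L_s$ its label on Day $s$. Let $P_s$ list both on Days $0,\dots,s-1$, and let $\mathsf H$ denote entropy. By symmetry, $\mathsf H(O_s\mid P_s)=\mathsf H(L_s\mid P_s)$. Put
\[
\mathcal H=dn\sum_{s\leq t}\mathsf H(L_s\mid P_s),\qquad\mathcal I=\mathcal H-dn\sum_{s\leq t}\mathsf H(L_s\mid O_s,P_s).
\]
Given the degrees, the outcome has probability
\[
\approx\exp\Big(-\frac{dn}2\sum_{s\leq t}\mathsf H(O_s,L_s\mid P_s)\Big)=e^{\mathcal I/2-\mathcal H}.
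\]
For independent stars with the same degrees and initial opinions, and with the outcome's own array $\hat q$, its probability is exactly $e^{-\mathcal H}$.

There are $\approx1$ choices of class sizes. Counting the labels day by day, each choice admits at most $e^{\mathcal H-\mathcal I}$ outcomes with given degrees. So, for a suitable $x'\asymp4^tx$, we have $\mathcal I\leq x'$ except with probability $e^{-2x}$. Every remaining outcome is at most $e^{O(x')}$ times as likely as it is for independent stars. For a fixed array $q$, Bernstein's inequality shows that independent stars give $\hat\nu_t(\sigma,\tau)=\nu_t^q(\sigma,\tau)+O(\sqrt{x'/n})$, except with probability $e^{-C'x'}$ for any desired constant $C'$. A union bound over the $\approx1$ arrays, the $2^{2t+3}$ entries and the days completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=2/c$. Condition on the number of edges, which we write as $dn/2$. With high probability $d=(1+o(1))np$, the initial opinions satisfy the assumption before Lemma~\ref{lem:conc}, and $|\theta|\geq1/(\sqrt n\log n)$. By symmetry, let $\theta>0$.

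Our graph $G$ is distributed as $G^*$ conditioned on being simple. This event has probability $\prod_{i<dn/2}(1-(n+2i)/n^2)\geq e^{-d^2}$. So with high probability $G$ satisfies the conclusion of Lemma~\ref{lem:conc} with $x=d^3$.

This is too crude for the first four days, for which we use a coupling. Obtain $G$ from $G^*$ by discarding loops and repeated edges and drawing replacements. With high probability at most $d^3$ edges are replaced and all degrees are at most $2d$. Then $\hat q_0,\hat\nu_0,\dots,\hat\nu_3$ differ between the two graphs by at most $d^{10}/n\leq n^{-0.8}$.

Apply Lemma~\ref{lem:conc} to $G^*$ with $x=\log^2n$. In both graphs, $\hat q_0$ has the same bias $m_0=(1/2+o(1))\theta$. For $t=0,\dots,3$, apply Lemma~\ref{lem:step}(i) to the array of $G^*$, with $\nu$ equal to $\hat\nu_t$ of either graph. It follows that $\hat q_0,\dots,\hat q_4$ have the same biases $m_0,\dots,m_4$ in both graphs.

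From now on we work in $G$. For $t\geq4$, the error $O(8^td^{3/2}/\sqrt n)$ is less than $d^{0.48t}m_0$. So Lemma~\ref{lem:step}(i) keeps applying until the first $t$ with $m_t>d^{-0.95}$. This day satisfies $t\leq1.1\log n/\log d$ and $m_t\leq d^{-0.44}$. With high probability all degrees are $d\pm\sqrt d\log n$, so Lemma~\ref{lem:step}(ii) gives
\[
\sum_vs_{t+1}(v)\geq d^{-0.47}n.
\]

We finish with the expansion argument of Zehmakan~\cite{Z}, as used in~\cite{CKLT}. By~\cite[Corollary 2.3]{KS}, with high probability all vertex sets $U,V$ satisfy
\[
\big|e(U,V)-p|U||V|\big|\lesssim\sqrt{d|U||V|}.
\]
Let $V_k$ be the set of vertices with opinion $-1$ on Day $k$. Every vertex of $V_{t+2}$ saw a neighbor sum of at most $w$. Hence $(pd^{-0.47}n-w)|V_{t+2}|\lesssim\sqrt{dn|V_{t+2}|}$, and so $|V_{t+2}|\lesssim d^{-0.06}n$. For $k\geq t+2$, every vertex of $V_{k+1}$ has at least $d/3$ neighbors in $V_k$. As $|V_k|=o(n)$, this gives $|V_{k+1}|\lesssim|V_k|/d$. Thus $V_k$ is empty for all $k\geq3\log n/\log(np)$.
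\end{proof}

\section{Concluding remarks}

\noindent\textbf{Why inertia?} It plays two roles. Every flip raises the potential by a definite amount, which leaves a positive fraction of vertices that never flip and gives Lemma~\ref{lem:drift}(iv). Also, a vertex that has just flipped is far from flipping back, which makes the late increments of the margins nearly independent. We have no substitute for either property when $w=0$. The Gaussian model then describes the zero-temperature parallel dynamics of the Sherrington--Kirkpatrick model, for which power-law relaxation has been observed numerically~\cite{GDM}. Proving a version of Lemma~\ref{lem:key} for that model seems to be the main step towards Conjecture~\ref{conj} at polylogarithmic degrees.

\medskip

\noindent\textbf{The range of $p$.} The upper bound on $np$ serves only to keep powers of $d$ small compared with $n$, and we made no attempt to optimize $C$. Below the connectivity threshold one can still ask for near-consensus. Our argument gives no evidence for it when $np$ grows very slowly, since the feedback effect needs each vertex to see many flips per day. Indeed,~\cite{BCOTT} also conjectures an even split for every bounded degree. By diagonalization that would force an even split for some $np\to\infty$, so the two predictions cannot both hold in full.

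\begin{thebibliography}{99}
\bibitem{BCOTT} I.~Benjamini, S.-O.~Chan, R.~O'Donnell, O.~Tamuz and L.-Y.~Tan. Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs. \emph{Stochastic Process. Appl.} 126 (2016), 2719--2733.
\bibitem{CKLT} D.~Chakraborti, J.~H.~Kim, J.~Lee and T.~Tran. Majority dynamics on sparse random graphs. \emph{Random Structures Algorithms} 63 (2023). arXiv:2105.12709.
\bibitem{FKM} N.~Fountoulakis, M.~Kang and T.~Makai. Resolution of a conjecture on majority dynamics: rapid stabilization in dense random graphs. \emph{Random Structures Algorithms} 57 (2020). arXiv:1910.05820.
\bibitem{GDM} E.~Gardner, B.~Derrida and P.~Mottishaw. Zero temperature parallel dynamics for infinite range spin glasses and neural networks. \emph{J. Physique} 48 (1987), 741--755.
\bibitem{GS} G.~Goel and A.~Sah. Majority dynamics on sparse random graphs. arXiv:2609.14957.
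\bibitem{GO} E.~Goles and J.~Olivos. Periodic behaviour of generalized threshold functions. \emph{Discrete Math.} 30 (1980), 187--189.
\bibitem{J} S.~Jaffe. A new bound in majority dynamics on random graphs. arXiv:2503.14401.
\bibitem{KM} Y.~Kanoria and A.~Montanari. Majority dynamics on trees and the dynamic cavity method. \emph{Ann. Appl. Probab.} 21 (2011), 1694--1748.
\bibitem{KT} J.~H.~Kim and B.~Tran. A new density limit for unanimity in majority dynamics on random graphs. arXiv:2503.07447.
\bibitem{KS} M.~Krivelevich and B.~Sudakov. Pseudo-random graphs. In \emph{More Sets, Graphs and Numbers}, Springer, 2006, 199--262.
\bibitem{MBE} S.~N.~Majumdar, A.~J.~Bray and G.~C.~M.~A.~Ehrhardt. Persistence of a continuous stochastic process with discrete-time sampling. arXiv:cond-mat/0011290.
\bibitem{P} D.~Pollard. \emph{A User's Guide to Measure Theoretic Probability}. Cambridge University Press, 2002.
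\bibitem{W} K.-O.~Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.} 5 (1971), 299--308.
\bibitem{YBMW} L.~Yan, M.~Baity-Jesi, M.~M\"uller and M.~Wyart. Dynamics and correlations among soft excitations in marginally stable glasses. arXiv:1501.03017.
\bibitem{Z} A.~N.~Zehmakan. Opinion forming in Erd\H{o}s--R\'enyi random graph and expanders. \emph{Discrete Appl. Math.} 277 (2020), 280--290.
\end{thebibliography}

\end{document}
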